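\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\En}{\mathscr E}
\newcommand{\M}{\mathscr M}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\e}{\varepsilon}
\def\d{{\rm d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A capacity criterion for nonlinear branching processes]{A capacity criterion for uniqueness in law and exponential ergodicity of general continuous-state nonlinear branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

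\begin{abstract}
We give a necessary and sufficient condition for uniqueness in law for the equation of a general continuous-state nonlinear branching process. The coefficients are merely continuous, the diffusion rate and the jump rate have no common zero in $(0,\infty)$, and the jump measure is any measure of infinite variation. The condition is a comparison of capacities, and involves neither the drift nor the jump rate. For a dissipative drift with immigration, and under mild further assumptions, it is also equivalent to uniqueness of the stationary distribution and to exponential ergodicity. For $\alpha$-stable jumps it holds whenever the diffusion rate is H\"older continuous of order $2-\alpha$, and this exponent is optimal.

\medskip
\noindent\textbf{Keywords:} continuous-state branching process; uniqueness in law; capacity; exponential ergodicity

\noindent\textbf{MSC 2020:} 60H10; 60J25; 60J45; 60J76; 60J80.
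\end{abstract}

\section{Introduction}

This paper asks when the stochastic equation of a general continuous-state \emph{nonlinear branching process} determines a single process, and when that process is exponentially ergodic. Let $\nu$ be a measure on $(0,\infty)$ with $\int_0^\infty (z\wedge z^2)\,\nu(\d z)<\infty$. Let $B$ be a Brownian motion, and let $\tilde N$ be an independent compensated Poisson random measure on $(0,\infty)^3$ with intensity $\d s\,\nu(\d z)\,\d u$. The equation is
\begin{equation}\label{sde}
X_t=X_0+\int_0^t\gamma_0(X_s)\,\d s+\int_0^t\sqrt{\gamma_1(X_s)}\,\d B_s+\int_0^t\!\int_0^\infty\!\int_0^{\gamma_2(X_{s-})}z\,\tilde N(\d s,\d z,\d u).
\end{equation}
Throughout,
\begin{itemize}
\item $\gamma_0$ is continuous on $\R_+=[0,\infty)$ and $\gamma_0(0)\ge0$;
\item $\gamma_1$ and $\gamma_2$ are continuous and nonnegative on $\R_+$, and vanish at $0$.
\end{itemize}
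An affine $\gamma_0$ and linear $\gamma_1,\gamma_2$ give branching processes with immigration. A quadratic $\gamma_0$ gives the logistic branching process \cite{Lam}.

The general model is due to Li, Yang and Zhou \cite{LYZ}, who classify its boundary behaviour under the hypothesis that \eqref{sde} is unique in law. Li and Wang \cite{LW} prove exponential ergodicity under the hypothesis that it has a unique strong solution. Later ergodic theorems treat linear branching rates \cite{LLWZ} and locally Lipschitz coefficients \cite{LZZ}.

These hypotheses are known to hold when the coefficients are locally Lipschitz \cite{LYZ}, or when $\gamma_2$ is non-decreasing and the coefficients have suitable moduli of continuity \cite{FL,LM,LP}. Where $\gamma_1>0$, uniqueness in law follows from Stroock's theorem \cite{St}. For $\nu=0$ and $\gamma_0=0$, Engelbert and Schmidt \cite{ES} found the exact answer: uniqueness holds if and only if $1/\gamma_1$ is non-integrable near each zero of $\gamma_1$. We know of no such criterion in the presence of jumps of infinite variation.

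To state ours, put
$$Z=\{x>0:\gamma_1(x)=0\},\qquad K(r)=\int_0^\infty(z-r)^+\,\nu(\d z),\quad r\ge0.$$
The function $K$ is convex, non-increasing and locally integrable, and it is finite on $(0,\infty)$. The jumps have infinite variation exactly when $K(0)=\infty$. The energy of a finite measure $\sigma$ and the capacity of a Borel set $A$ are
$$\En(\sigma)=\iint K(|x-y|)\,\sigma(\d x)\,\sigma(\d y),\qquad \Cp(A)=\sup_{\sigma(A)=\sigma(\R)=1}\frac1{\En(\sigma)},$$
with $\Cp(\emptyset)=0$. We set $1/0=\infty$ and consider the following condition.
\begin{itemize}
\item[(C)] \emph{For every bounded open interval $I$ with $\bar I\subset(0,\infty)$ and every open $O\subset I$,}
$$\int_{I\setminus O}\frac{\d x}{\gamma_1(x)}<\infty\quad\Longrightarrow\quad \Cp(Z\cap I)\le\Cp(O).$$
\end{itemize}
In words, one cannot make $1/\gamma_1$ integrable by removing a set of smaller capacity than the zero set. The next statement summarises our results; Section \ref{s3} contains the full versions.

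\begin{theorem}\label{t1}
Suppose that $\int_0^1z\,\nu(\d z)=\infty$ and $\gamma_1+\gamma_2>0$ on $(0,\infty)$.
\begin{itemize}
\item[(1)] For every $x>0$, equation \eqref{sde} has a weak solution started from $x$, up to the time of extinction or explosion. Its law is unique for every $x>0$ if and only if {\rm(C)} holds.
\item[(2)] Suppose in addition that $\gamma_1\not\equiv0$, $\gamma_0(0)>0$ and $\limsup_{x\to\infty}\gamma_0(x)/x<0$. Suppose also that, in some neighbourhood of $0$, $\gamma_2$ is non-decreasing and $\gamma_0$ is one-sided Lipschitz. Then the following are equivalent:
\begin{itemize}
\item[(a)] condition {\rm(C)};
\item[(b)] nonnegative solutions of \eqref{sde} are unique in law;
\item[(c)] \eqref{sde} has exactly one stationary distribution;
\item[(d)] there are a probability measure $\pi$ and $C,\lambda>0$ such that every nonnegative solution started from any $x\ge0$ satisfies
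$$\|\Pp(X_t\in\cdot)-\pi\|_{\rm Var}+W_1\big(\Pp(X_t\in\cdot),\pi\big)\le C(1+x)e^{-\lambda t},\quad t\ge0.$$
\end{itemize}
\end{itemize}
\end{theorem}

Here $W_1$ is the $L^1$-Wasserstein distance. Part (1) requires no modulus of continuity, no monotonicity of $\gamma_2$, and no scaling or absolute continuity of $\nu$. Part (2) requires no lower bound on the rate at which the noise vanishes at $0$, and no control of the increments of $\gamma_0$ away from $0$.

The following examples show both sides of the criterion.

\begin{remark}\label{r1}
(1) Let $\nu(\d z)=z^{-1-\alpha}\,\d z$ with $\alpha\in(1,2)$. Then (C) holds if $\gamma_1$ is locally H\"older continuous of order $2-\alpha$, or if $Z$ has Hausdorff dimension less than $\alpha-1$. Both thresholds are sharp. Given $\theta\in(0,2-\alpha)$, let $F\subset(0,\infty)$ be a self-similar Cantor set with dimension in $(\alpha-1,1-\theta)$, and take
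$$\gamma_0(x)=1-x,\qquad \gamma_1(x)=x\operatorname{dist}(x,F)^\theta,\qquad\gamma_2(x)=x.$$
Then (C) fails (Example \ref{ex}), so \eqref{sde} has infinitely many stationary distributions. Some solutions spend positive time in the Lebesgue null set $F$. These coefficients satisfy every hypothesis of \cite[Theorem 1.1]{LW} except the standing assumption of well-posedness. That assumption therefore cannot be dropped, even when the jumps are non-degenerate on $(0,\infty)$.

(2) Jumps can also restore uniqueness. Keep $\gamma_0,\gamma_2$ as above, and let $\gamma_1(x)=x|x-1|^\theta$ with $\theta\in(0,1)$, as in Girsanov's classical example. By Theorem \ref{Th:U}, uniqueness in law holds if and only if $\int_0^1z\,\nu(\d z)=\infty$.
\end{remark}

The proofs do not compare two solutions path by path. Since there are no negative jumps, the occupation measure of any solution solves a Volterra equation with kernel $K$. This kernel is positive definite, so the difference of two occupation measures is controlled by its energy, apart from one term carried by $Z$. Condition (C) says exactly that this term vanishes. When (C) fails, approximating $\gamma_1$ from above and from below gives two different solutions.

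Several ingredients have precedents. Volterra equations for scale functions of level-dependent L\'evy processes appear in \cite{CPRY}. Energy identities for degenerate Fokker--Planck equations without jumps appear in \cite{BRR}. Comparisons of capacities resembling (C) govern the stability of the Dirichlet problem \cite[Chapter 11]{AH}, and fractal degeneracy sets produce Lavrentiev gaps in \cite{BDS}. Our last step towards ergodicity is a local coupling with a concave distance, in the spirit of \cite{LW,LZZ}.

Section \ref{s2} collects standard facts on weak solutions and derives the Volterra equation. Section \ref{s3} states the general results and explicit tests for (C). Section \ref{s4} contains the proofs.

\section{Weak solutions and their occupation measures}\label{s2}

From now on we write
$$a=\gamma_1/2,\qquad b=\gamma_0,\qquad c=\gamma_2,\qquad I(w,r)=(w-r,w+r).$$

\subsection{Existence and localization}
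The generator of \eqref{sde} is
$$Lf(x)=a(x)f''(x)+b(x)f'(x)+c(x)\int_0^\infty\big(f(x+z)-f(x)-zf'(x)\big)\,\nu(\d z).$$
As in \cite{LYZ}, a \emph{solution on $(0,\infty)$} is a weak solution up to the exit time from $(1/n,n)$, for every $n$. A \emph{solution on $\R_+$} is a nonnegative weak solution defined for all times. Uniqueness in law always refers to all initial points. A \emph{stationary distribution} is the marginal law of a stationary solution on $\R_+$.

For $0\le l<r<\infty$, the coefficients \emph{truncated to $[l,r]$} are
$$a(\hat x)+(x-r)^+\wedge1,\qquad b(\hat x),\qquad c(\hat x),\qquad\text{where }\hat x=(x\vee l)\wedge r.$$
The state space is then $\R$ if $l>0$, and $\R_+$ if $l=0$. The truncated diffusion rate has no zeros beyond $r$.

Weak solutions are the solutions of the martingale problem for $L$; see \cite{FL,Ku}. We use the following standard facts.
\begin{itemize}
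\item[(S1)] Solutions exist for every initial law, up to explosion \cite[Theorem 4.5.4]{EK}. There is no explosion if the coefficients are bounded, or if $b(x)\le C(1+x)$ on $\R_+$.
\item[(S2)] In either of these cases, let $a_k\to a$ uniformly and let the initial points converge. Then the corresponding solutions are tight, and every limit solves the equation with coefficient $a$ \cite[Sections 3.9 and 4.5]{EK}.
\item[(S3)] If the one-dimensional marginals are unique for every initial point, then the solution is unique in law and strong Markov \cite[Theorem 4.4.2]{EK}. A solution stopped on leaving an open set can be continued by any equation with the same coefficients on that set, and uniqueness is a local property \cite[Lemma 4.5.16 and Section 4.6]{EK}.
\end{itemize}
In particular, solutions on $(0,\infty)$ always exist.

\subsection{An equation for the occupation measure}
For a finite measure $\eta$, define the one-sided and the symmetric potential
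$$K\eta(y)=\int_{u<y}K(y-u)\,\eta(\d u),\qquad U\eta(y)=\int K(|y-u|)\,\eta(\d u).$$
Both are lower semicontinuous. If $\eta$ has no atoms, then $\En(\eta)=2\int K\eta\,\d\eta$. The basic equation, for a measure $\mu$ and a function $G$ on an open interval $J$, is
\begin{equation}\label{vol}
a(y)\,\mu(\d y)+K(c\mu)(y)\,\d y=G(y)\,\d y\quad\text{on }J.
\end{equation}
Whenever it holds we put $\ell=G-K(c\mu)$. This function is defined \emph{at every point} of $J$, and $a\mu=\ell\,\d y$.

\begin{lemma}\label{L:occ}
Equation \eqref{vol} holds in the following cases, where $\lambda>0$.
\begin{itemize}
\item[(1)] Let $X$ be a solution started from $x\in J=(l,r)$, where $l>0$; for truncated coefficients we allow $r=\infty$. Let $\tau$ be the exit time from $J$, and put
$$\mu=\Ee\int_0^\tau e^{-\lambda t}\I_{\{X_t\in\cdot\}}\,\d t,\qquad p=\Ee[e^{-\lambda\tau};X_\tau=l].$$
Then
\begin{equation}\label{G}
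G(y)=p(y-l)-(y-x)^++\int_{u<y}\big[b(u)+\lambda(y-u)\big]\,\mu(\d u).
\end{equation}
\item[(2)] Let $X$ be a solution on $\R_+$ started from $x$, and define $\mu$ as above with $\tau=\infty$. Then $J=(0,\infty)$, and $G$ is given by \eqref{G} with $p=0$.
\item[(3)] Let $\mu$ be a probability measure on $\R_+$ with $\int Lf\,\d\mu=0$ for all $f\in C_c^2(\R_+)$. Then $J=(0,\infty)$ and $G(y)=\int_{u<y}b\,\d\mu$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\varphi\in C_c(J)$, let $f(u)=\int(y-u)^+\varphi(y)\,\d y$. Then
$$Lf(u)=a(u)\varphi(u)-b(u)\int_u^\infty\varphi(y)\,\d y+c(u)\int_u^\infty K(y-u)\varphi(y)\,\d y.$$
In case (1) we have $X_\tau=l$ or $X_\tau\ge r$ on $\{\tau<\infty\}$. Dynkin's formula therefore gives
\begin{equation}\label{dyn}
pf(l)-f(x)=\int(Lf-\lambda f)\,\d\mu .
\end{equation}
By Fubini's theorem, this is \eqref{vol} tested against $\varphi$. The other two cases are treated in the same way.
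\end{proof}

Let $J=(l,r)$ be bounded, with $a+c>0$ on $[l,r]$. Denote by $\M(J)$ the cone of finite measures on $J$ that satisfy \eqref{vol} with a bounded continuous $G$, and write $T\mu=G$. The map $T$ is additive and positively homogeneous. It commutes with restriction to subintervals $(l,r')$. Put
$$\omega(h)=\frac{h+1/K(h)}{\min_{[l,r]}(a+c)}.$$
If $K(0)=\infty$, then $\omega(h)\to0$ as $h\to0$.

\begin{lemma}\label{L:mass}
Suppose that $K(0)=\infty$ and $a+c>0$ on $\bar J\cap(0,\infty)$.
\begin{itemize}
\item[(1)] If \eqref{vol} holds with $G$ locally bounded, then $\mu$ has no atoms in $J$. In particular, $G$ is continuous on $J$ in all cases of Lemma $\ref{L:occ}$. If $G$ is continuous, then $\ell\ge0$ everywhere in $J$.
\item[(2)] If $\mu\in\M(J)$ and $T\mu=0$ on $(l,y_0]$, where $l\le y_0<y_0+h\le r$, then
$$\mu\big((l,y_0+h)\big)\le\omega(h)\sup_{(l,y_0+h)}T\mu .$$
\item[(3)] In Lemma $\ref{L:occ}(1)$ we have $p>0$.
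\end{itemize}
\end{lemma}
\begin{proof}
(1) The measure $a\mu$ is absolutely continuous, and $K(c\mu)\le G$ a.e. An atom of $c\mu$ would make $K(c\mu)$ tend to infinity just to its right. So $(a+c)\mu$ has no atoms. If $G$ is continuous, lower semicontinuity gives $K(c\mu)\le G$ everywhere.

(2) On $(l,y_0]$ both $a\mu$ and $K(c\mu)$ vanish, hence so does $\mu$. On $(y_0,y_0+h)$ we have $\ell\le T\mu$ and $K(h)\,(c\mu)((y_0,y))\le K(c\mu)(y)\le T\mu(y)$. Adding the resulting bounds for $a\mu$ and $c\mu$ gives the claim.

(3) Suppose that $p=0$, and work on a bounded initial part of $J$. Assume that $\mu$ vanishes on $(l,y_0]$, which is trivially true for $y_0=l$. By \eqref{G}, $T\mu=0$ there, and (2) gives
$$\mu((l,y_0+h))\le\omega(h)(\|b\|_\infty+\lambda h)\,\mu((l,y_0+h)).$$
Thus $\mu$ vanishes on $(l,y_0+h]$, for a small $h$ that does not depend on $y_0$. Hence $\mu=0$, which contradicts $\tau>0$.
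\end{proof}

\section{Uniqueness in law and exponential ergodicity}\label{s3}

The equation degenerates at $0$, and to continue a solution past that point we use one more assumption:
\begin{itemize}
\item[(B$_r$)] \emph{for some $M\ge0$, both $\gamma_2(x)$ and $Mx-\gamma_0(x)$ are non-decreasing on $[0,r]$.}
\end{itemize}

\begin{theorem}\label{Th:U}
\begin{itemize}
\item[(1)] Suppose that $K(0)=\infty$ and $\gamma_1+\gamma_2>0$ on $(0,\infty)$. Then solutions on $(0,\infty)$ are unique in law if and only if {\rm(C)} holds.
\item[(2)] Suppose in addition that $\gamma_0(x)\le C(1+x)$ and that {\rm(B$_r$)} holds for some $r>0$. Then solutions on $\R_+$ are unique in law if and only if {\rm(C)} holds.
\item[(3)] Suppose instead that $K(0)<\infty$, $\gamma_0(x)\le C(1+x)$, and {\rm(B$_r$)} holds for every $r>0$. Then solutions on $\R_+$ are unique in law if and only if $1/\gamma_1$ is non-integrable on every neighbourhood of every point of $Z$.
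\end{itemize}
\end{theorem}

Parts (2) and (3) together give a criterion for every $\nu$, provided that $\gamma_2$ is non-decreasing and positive on $(0,\infty)$, and that $\gamma_0$ is locally one-sided Lipschitz with $\gamma_0(x)\le C(1+x)$. When uniqueness holds on $\R_+$, we write $P_t$ for the transition semigroup.

\begin{theorem}\label{Th:E}
Suppose that $K(0)=\infty$, $\gamma_1+\gamma_2>0$ on $(0,\infty)$, and {\rm(B$_r$)} holds for some $r>0$. Suppose also that $\gamma_0(0)>0$ and $\limsup_{x\to\infty}\gamma_0(x)/x<0$.
\begin{itemize}
\item[(1)] If {\rm(C)} fails, then \eqref{sde} has infinitely many stationary distributions.
\item[(2)] If {\rm(C)} holds and $\gamma_1\not\equiv0$, then there is exactly one stationary distribution $\pi$. There are $C,\lambda>0$ such that
$$\|P_t(x,\cdot)-\pi\|_{\rm Var}+W_1(P_t(x,\cdot),\pi)\le C(1+x)e^{-\lambda t},\qquad x,t\ge0.$$
If moreover $\gamma_0(x)\le-kx^\delta$ for large $x$, where $k>0$ and $\delta>1$, then the total variation bound holds without the factor $1+x$.
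\end{itemize}
\end{theorem}

We comment on the scope of these results. Pathwise uniqueness is not addressed. If $\gamma_1\equiv0$, then (C) holds by the next proposition, so the law is unique. We make no claim about convergence in total variation in that case; see \cite{LW,LLWZ,LZZ} for sufficient conditions.

Condition (C) can often be checked at single points. Put $K_1(r)=\int_0^rK(s)\,\d s$, which is comparable to $\int(z^2\wedge rz)\,\nu(\d z)$.

\begin{proposition}\label{P:test}
Let $K(0)=\infty$. Suppose that, for every $w\in Z$ outside a Borel set of zero capacity,
$$\gamma_1(y)=O\big(K_1(|y-w|)\big)\quad\text{as }y\to w.$$
Then {\rm(C)} holds. In particular, it holds if $Z$ is countable, or if $\gamma_1$ is locally Lipschitz.
\end{proposition}

For $\alpha$-stable jumps, $K(r)$ and $K_1(r)$ are multiples of $r^{1-\alpha}$ and $r^{2-\alpha}$. So $\Cp$ is a Riesz capacity, which vanishes on sets of dimension less than $\alpha-1$ \cite[Chapter 8]{Ma}. We end this section with a family of coefficients for which (C) can be decided completely.

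\begin{example}\label{ex}
Let $\nu(\d z)=z^{-1-\alpha}\,\d z$ with $\alpha\in(1,2)$. Suppose that $Z$ is a compact Ahlfors $d$-regular set with $0<d<1$. Suppose also that $\gamma_1$ is comparable to $\operatorname{dist}(\cdot,Z)^\theta$ near $Z$, where $\theta>0$. Then (C) fails if and only if
$$d>\alpha-1\qquad\text{and}\qquad\theta<1-d.$$
In that case, if $\gamma_2>0$ on $Z$, some solution spends positive time in $Z$ with positive probability.
\end{example}

\section{Proofs}\label{s4}

\subsection{Lemmas}
We write $\En(\eta,\sigma)=\int U\eta\,\d\sigma$. Since $(z-|x-y|)^+=\int\I_{[s,s+z]}(x)\I_{[s,s+z]}(y)\,\d s$, we have
\begin{equation}\label{pd}
\En(\eta,\sigma)=\int_0^\infty\nu(\d z)\int_\R\eta([s,s+z])\,\sigma([s,s+z])\,\d s.
\end{equation}
So $\En$ is positive semi-definite on differences of measures of finite energy.

In the rest of this subsection $K(0)=\infty$. Measures of finite energy then have no atoms. From Lemma \ref{L:Q}(2) onwards we also assume that $\gamma_1+\gamma_2>0$ on $(0,\infty)$.

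\begin{lemma}\label{L:pot}
Let $\eta$ and $\sigma$ be finite measures.
\begin{itemize}
\item[(1)] If $\eta$ and $\sigma$ have finite energy, then $\iint K(|x-y|/2)\,\eta(\d x)\,\sigma(\d y)<\infty$. If they also have bounded support and $\En(\eta-\sigma)=0$, then $\eta=\sigma$.
\item[(2)] A compact set $F$ carries a measure $e_F$ such that $e_F(\R)=\En(e_F)=\Cp(F)$, $Ue_F\ge1$ a.e.\ on $F$, and $Ue_F\le2$ on $\R$.
\item[(3)] $\Cp(\{U\eta>t\})\le2\eta(\R)/t$ for all $t>0$.
\item[(4)] For every bounded open set $O$, there is a finite measure $\eta_O$ with $\En(\eta_O)\le\Cp(O)$ and $U\eta_O\ge1$ a.e.\ on $O$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) We have $K(r/2)=\frac12\int(2z-r)^+\nu(\d z)$. Apply \eqref{pd} with intervals of length $2z$, and split each of them in two. The Cauchy--Schwarz inequality then bounds the double integral by $2\sqrt{\En(\eta)\En(\sigma)}$. If $\En(\eta-\sigma)=0$, then \eqref{pd} shows that the distribution function of $\eta-\sigma$ is periodic. It is therefore zero.

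(2) Take the classical equilibrium measure \cite{Fu}. Its potential is at least $1$ on $F$ outside a set of zero capacity, and such a set is Lebesgue null. The potential is at most $1$ on the support of $e_F$. At any other point, monotonicity of $K$ bounds it by the sum of its values at the nearest points of the support on each side.

(3) For a compact $F\subset\{U\eta>t\}$ we have $t\Cp(F)\le\int U\eta\,\d e_F=\int Ue_F\,\d\eta\le2\eta(\R)$.

(4) Take compact sets $F_n\uparrow O$, and let $\eta_O$ be a weak limit point of $e_{F_n}$. The energy is lower semicontinuous. The potentials converge in $L^1_{\rm loc}$ because $K$ is locally integrable.
\end{proof}

We call $w\in Z$ a \emph{thin point} if there are $r_n\downarrow0$ and open sets $O_n$ such that $\Cp(Z\cap I(w,r_n))>0$ and
\begin{equation}\label{thin}
\Cp(O_n)+\int_{I(w,4r_n)\setminus O_n}\frac{\d x}{\gamma_1(x)}=o\big(\Cp(Z\cap I(w,r_n))\big).
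\end{equation}
The next lemma produces thin points. It needs no doubling property of $K$.

\begin{lemma}\label{L:loc}
Let $G$ be continuous on an open interval $J\subset(0,\infty)$, and let $\eta$ be a finite measure of finite energy. Put $g=G-K\eta$ or $g=G-U\eta$. Suppose that
$$\int_{J\cap\{g>\e\}}\frac{\d x}{\gamma_1(x)}<\infty\quad\text{for all }\e>0.$$
If a finite measure of finite energy charges $Z\cap J\cap\{g>0\}$, then there is a set of positive capacity consisting of thin points.
\end{lemma}
\begin{proof}
Call the measure $\sigma$, and choose $\e>0$ such that $\sigma(Z\cap J\cap\{g>2\e\})>0$. Since $U\sigma<\infty$ $\sigma$-a.e., Egorov's theorem gives a compact subset $F$ of this set with $\sigma(F)>0$ and
$$\lim_{t\to0}\ \sup_{x\in F}\int_{|x-y|<t}K(|x-y|)\,\sigma(\d y)=0.$$
Replace $\sigma$ by its restriction to $F$. For $w\in\operatorname{supp}\sigma$ we then have $\En(\sigma|_{I(w,r)})=o(\sigma(I(w,r)))$, and so
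\begin{equation}\label{e1}
\sigma(I(w,r))=o\big(\Cp(Z\cap I(w,r))\big)\quad\text{as }r\to0.
\end{equation}

Let $\xi=\eta+\I_{J\cap\{g>\e\}}\gamma_1^{-1}\,\d x$, which is a finite measure. By Lemma \ref{L:pot}(1) and differentiation of measures \cite[Theorem 2.12]{Ma}, $\sigma$-almost every $w$ satisfies
\begin{equation}\label{e2}
\int K(|w-u|/2)\,\eta(\d u)<\infty,\qquad\limsup_{r\to0}\frac{r+\xi(I(w,r))}{\sigma(I(w,r))}<\infty.
\end{equation}
We show that such a $w$ is thin. There are $r_n\downarrow0$ with $\sigma(I(w,8r_n))\le9\sigma(I(w,r_n))$. Otherwise $\sigma(I(w,8^{-j}))=O(9^{-j})$, contrary to \eqref{e2}. Hence
\begin{equation}\label{e3}
\xi(I(w,8r_n))=O\big(\sigma(I(w,r_n))\big).
\end{equation}

Let $\eta_n$ be the restriction of $\eta$ to $I(w,8r_n)$. If $y\in I(w,4r_n)$ and $u\notin I(w,8r_n)$, then $|y-u|\ge|w-u|/2$, and $y$ and $w$ lie on the same side of $u$. By \eqref{e2} and dominated convergence, the potential of $\eta-\eta_n$ at $y$ tends to the potential of $\eta$ at $w$, uniformly in $y\in I(w,4r_n)$. This holds for both kinds of potential. So, for large $n$,
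$$g(y)\ge g(w)-\e/2-U\eta_n(y),\qquad y\in I(w,4r_n).$$
Put $O_n=\{U\eta_n>\e/2\}$, which is open. Then $g>\e$ on $I(w,4r_n)\setminus O_n$. By Lemma \ref{L:pot}(3), the left side of \eqref{thin} is at most $(4/\e+1)\,\xi(I(w,8r_n))$. Now \eqref{thin} follows from \eqref{e1} and \eqref{e3}.
\end{proof}

\begin{lemma}\label{L:Q}
\begin{itemize}
\item[(1)] If {\rm(C)} holds, there are no thin points. If it fails, there is a set of positive capacity consisting of thin points.
\item[(2)] Assume {\rm(C)}, and truncate the coefficients to $[l,r]$. Let $\mu$ be a finite measure satisfying \eqref{vol} on $J=(l,r')$, $r'\le\infty$, with $G$ bounded and continuous, and let $c\mu$ be carried by $J$. Then $c\mu$ has finite energy. Moreover $\ell=0$ $\sigma$-a.e.\ on $J\cap\{a=0\}$, for every finite measure $\sigma$ of finite energy.
\end{itemize}
\end{lemma}
\begin{proof}
(1) At a thin point, $I=I(w,r_n)$ and $O=O_n\cap I$ violate (C) for large $n$. Conversely, suppose that $I$ and $O$ violate (C). There is a probability measure $\sigma$ on $Z\cap I$, of finite energy, with $\En(\sigma)\Cp(O)<1$. With $\eta=\eta_O$ from Lemma \ref{L:pot}(4),
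$$\int U\eta\,\d\sigma\le\sqrt{\En(\eta)\En(\sigma)}<1.$$
So $g=1-U\eta$ is positive on a set charged by $\sigma$. Since $g\le0$ a.e.\ on $O$, Lemma \ref{L:loc} applies with $J=I$.

(2) The energy is finite because $K(c\mu)\le G$ on $J$. From $a\mu=\ell\,\d y$ we get $\int_{J\cap\{\ell>\e\}}\d y/a\le\mu(J)/\e$. Apply Lemma \ref{L:loc} to $g=\ell$ on $J\cap(l,r)$, and use (1). The only other possible zero of $a$ in $J$ is $r$, and $\sigma(\{r\})=0$.
\end{proof}

We can now solve the Volterra equation.

\begin{lemma}\label{L:vol}
Truncate the coefficients to $[l,r]$ with $l>0$, and let $J=(l,r')$ be bounded.
\begin{itemize}
\item[(1)] If $G$ is continuous and non-decreasing on $\bar J$ and $G(l)=0$, then $T\mu=G$ for some $\mu\in\M(J)$.
\item[(2)] Under {\rm(C)}, the map $T$ is injective on $\M(J)$.
\item[(3)] Under {\rm(C)}, let $\mu_1,\mu_2\in\M(J)$ and $\delta=\mu_1-\mu_2$. If
$$T\mu_1(y)-T\mu_2(y)=\int_{(l,y)}\big[b(u)+\lambda(y-u)\big]\,\delta(\d u),\qquad y\in J,$$
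then $\delta=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $V_n=\I_J\,\big((c/a)\wedge n\big)$. Picard iteration gives a continuous solution of
$$\ell_n=G-K(V_n\ell_n^+\,\d y)\quad\text{on }\bar J,$$
with $\ell_n(l)=0$. On a component of $\{\ell_n<0\}$ the potential is non-increasing, because $K$ is. So $\ell_n$ is non-decreasing there, although it starts from $0$. Hence there is no such component, and $\ell_n\ge0$.

The measures $\rho_n=V_n\ell_n\,\d y$ satisfy $K\rho_n\le G$, so their masses are bounded. Along a subsequence, $\rho_n\to\rho$ weakly on $\bar J$. Then $\ell_n\to\ell:=G-K\rho$ in $L^1(J)$. In particular $\ell\ge0$ a.e., and $\rho(\{l\})=0$.

On the open set $J\cap\{a>0\}$ the ratio $c/a$ is locally bounded, so $\rho=(c/a)\ell\,\d y$ there. Also $\int_{J\cap\{a=0\}}\ell_n\,\d y\le\rho_n(J)/n$, so $\ell=0$ a.e.\ on $J\cap\{a=0\}$. Define $\mu=(\ell/a)\,\d y$ on $J\cap\{a>0\}$, and $\mu=\rho/c$ on $J\cap\{a=0\}$. Then $a\mu=\ell\,\d y$ and $c\mu=\rho$ on $J$, as required.

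(2) Let $T\mu_1=T\mu_2$, and put $\rho_i=c\mu_i$. Then $K\rho_1-K\rho_2=\ell_2-\ell_1$ everywhere in $J$. By Lemma \ref{L:Q}(2), $\ell_1=\ell_2=0$ on $\{a=0\}$, almost everywhere with respect to $\rho_1+\rho_2$. Therefore
$$\tfrac12\En(\rho_1-\rho_2)=-\int(\ell_1-\ell_2)\,\d(\rho_1-\rho_2)=-\int_{J\cap\{a>0\}}\frac ca\,(\ell_1-\ell_2)^2\,\d y\le0.$$
By Lemma \ref{L:pot}(1), $\rho_1=\rho_2$. Hence $\ell_1=\ell_2$, and $(a+c)\mu_1=(a+c)\mu_2$.

(3) Suppose that $\delta=0$ on $(l,y_0]$, and restrict all measures to $J'=(l,y_0+h)\subset J$. The right side of the hypothesis is continuous and vanishes on $[l,y_0]$. Its variation on $J'$ is at most $(\|b\|_\infty+\lambda h)|\delta|(J')$. Let $G_+-G_-$ be its Jordan decomposition, and solve $T\mu_\pm=G_\pm$ on $J'$ by (1). Then $T(\mu_1+\mu_-)=T(\mu_2+\mu_+)$, so $\delta=\mu_+-\mu_-$ by (2). Lemma \ref{L:mass}(2) gives
$$|\delta|(J')\le\omega(h)(\|b\|_\infty+\lambda h)\,|\delta|(J').$$
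Thus $\delta=0$ on $J'$ for a small $h$ that does not depend on $y_0$. Starting from $y_0=l$, finitely many steps cover $J$.
\end{proof}

The last lemma is the source of non-uniqueness. Let $w$ be a thin point, so that $c(w)>0$. For a large $n$, put
$$h=r_n,\qquad O=O_n,\qquad\kappa=\Cp(Z\cap I(w,h)),\qquad x=w+2h.$$
Choose a continuous $\chi$ with $\I_{I(w,4h)}\le\chi\le\I_{I(w,5h)}$, and define
\begin{equation}\label{apm}
a_k^+=a+\chi/k,\qquad a_k^-=(a-\chi/k)^+,\qquad k\ge1.
\end{equation}

\begin{lemma}\label{L:two}
If $n$ is large enough, the following holds for all $k\ge1$, $\lambda\in[0,1]$ and $l\in(w-4h,w-3h)$. Let $H$ be nonnegative, non-decreasing and concave on $(l,x]$, and let $J=(l,x)$. Suppose that $\mu\in\M(J)$, for one of the diffusion rates $a$, $a_k^+$, $a_k^-$, and that
\begin{equation}\label{TH}
T\mu(y)=H(y)+\int_{(l,y)}\big[b(u)+\lambda(y-u)\big]\,\mu(\d u),\qquad y\in J.
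\end{equation}
Then $T\mu\le\frac76H(x)$ on $J$. Moreover,
$$(c\mu)(J)\le\frac{\kappa H(x)}{24}\quad\text{for }a_k^+,\qquad\qquad(c\mu)(J)\ge\frac{\kappa H(x)}{12}\quad\text{for }a_k^-.$$
\end{lemma}
\begin{proof}
For large $n$ we have $c\ge c(w)/2$ on $I(w,5h)$. By Lemma \ref{L:mass}(2), for large $n$ the integral in \eqref{TH} is at most $\frac17\sup T\mu$ in absolute value. Hence $T\mu\le\frac76H(x)$ and $|T\mu-H|\le\frac16H(x)$.

For $a_k^+$ we have $c\mu=(c\ell/a_k^+)\,\d y$. Therefore
$$(c\mu)(J\setminus O)\le\tfrac73H(x)\sup_Jc\int_{J\setminus O}\frac{\d y}{\gamma_1(y)}.$$
The restriction $\zeta$ of $c\mu$ to $O$ satisfies
$$\zeta(\R)^2\le\Cp(O)\,\En(\zeta)\le\tfrac73H(x)\Cp(O)\,\zeta(\R).$$
Adding the two bounds and using \eqref{thin}, we get $(c\mu)(J)\le\kappa H(x)/24$ for large $n$.

For $a_k^-$, let $e$ be the equilibrium measure of $Z\cap[w-h,w+h]$, convolved with a probability density of very small support. Its mass is at least $\kappa$, and $Ue\le2$. It is absolutely continuous and carried by $\{a_k^-=0\}$, where $\ell=0$ a.e. On its support we have $y-l\ge2h\ge(x-l)/3$. By concavity $H\ge H(x)/3$ there, and so $T\mu\ge H(x)/6$. Hence
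$$\frac{\kappa H(x)}6\le\int T\mu\,\d e=\int K(c\mu)\,\d e\le\int Ue\,\d(c\mu)\le2(c\mu)(J).\qedhere$$
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem $\ref{Th:U}(1)$]
\emph{Sufficiency.} Truncate the coefficients to $[l,r]$ with $l>0$. Take two solutions started from $x>l$, and let $(\mu_i,p_i)$ be as in Lemma \ref{L:occ}(1) with $J=(l,\infty)$. For $x'>l$, take a third solution started from $x'$, with data $(\mu',p')$. By Lemma \ref{L:mass}(3), $p'>0$.

By \eqref{G}, the restrictions of $p'\mu_1+p_2\mu'$ and $p'\mu_2+p_1\mu'$ to $(l,x')$ satisfy the hypothesis of Lemma \ref{L:vol}(3). Hence
$$p'(\mu_1-\mu_2)=(p_1-p_2)\,\mu'\quad\text{on }(l,x').$$
Since $x'$ is arbitrary, $\mu_1-\mu_2$ has the sign of $p_1-p_2$ on all of $(l,\infty)$, and it vanishes if $p_1=p_2$. But $\lambda\mu_i((l,\infty))+p_i=1$ for $i=1,2$. So $p_1=p_2$ and $\mu_1=\mu_2$.

This holds for every $\lambda>0$. By right-continuity, the two processes stopped at $l$ have the same one-dimensional marginals. By (S3), the truncated equation is unique in law up to the hitting time of $l$. Therefore \eqref{sde} is unique in law up to the exit time from $(l,r)$. Now let $l\downarrow0$ and $r\uparrow\infty$.

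\emph{Necessity.} Suppose that (C) fails. By Lemma \ref{L:Q}(1) there is a thin point $w$. Fix $n$ as in Lemma \ref{L:two}, and truncate the coefficients outside $I(w,5h)$. Let $X^{k,\pm}$ be solutions started from $x=w+2h$, with diffusion rates $a_k^\pm$. By (S2), along a subsequence they converge to solutions $X^\pm$ with diffusion rate $a$.

The exit time from $I(w,R)$ is monotone in $R$. So, for all but countably many $R$, it is almost surely a continuous functional of the path under the laws of both $X^+$ and $X^-$. Fix such an $R\in(3h,4h)$, and put $l=w-R$ and $J=(l,x)$. Let $(\mu_k^\pm,p_k^\pm)$ and $(\mu^\pm,p^\pm)$ be the data of Lemma \ref{L:occ}(1) for the interval $I(w,R)$ and $\lambda=1$. Then $\mu_k^\pm\to\mu^\pm$ weakly, and $p_k^\pm\to p^\pm$ by \eqref{dyn}.

On $J$, equation \eqref{TH} holds for $\mu_k^\pm$ with $H(y)=p_k^\pm(y-l)$. The limit measures have no atoms, so Lemma \ref{L:two} gives
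\begin{equation}\label{sep}
(c\mu^+)(J)\le\frac{\kappa(x-l)}{24}\,p^+,\qquad(c\mu^-)(J)\ge\frac{\kappa(x-l)}{12}\,p^-.
\end{equation}
Since $p^\pm>0$, the processes $X^+$ and $X^-$ have different laws up to the exit time from $I(w,R)$. By (S3), both can be continued to solutions of \eqref{sde}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Th:U}(2)$ and $(3)$]
\emph{Sufficiency in both cases.} Let (B$_r$) hold, and truncate the coefficients to $[0,r]$. Then $c$ and $Mx-b(x)$ are non-decreasing on all of $\R_+$. We prove uniqueness for the truncated equation. By (S3), this gives (3) on letting $r\to\infty$, and it gives (2) when combined with part (1).

Take two solutions started from $x$, and fix $\lambda>M/2$. Let $\mu_i$, $G_i$ and $\ell_i$ be as in Lemma \ref{L:occ}(2), and put $\ell_i(0)=0$. Each $\lambda\mu_i$ is a probability measure with finite mean. So $G_i$ is bounded, and hence so are $\ell_i$ and $K(c\mu_i)$. Put
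$$\delta=\mu_1-\mu_2,\qquad D(y)=\delta([0,y]).$$
Then $D\in L^1(\R_+)$ and $\delta(\R_+)=0$.

To deal with atoms, let $\Theta=\I_{(0,\infty)}+\frac12\I_{\{0\}}$ and
$$\bar\ell_i(y)=\ell_i(y)+\tfrac12\big(b(y)-K(0)c(y)\big)\,\mu_i(\{y\}),$$
with the convention $\infty\cdot0=0$. For every $y\ge0$, the definition of $\ell_i$ gives
\begin{equation}\label{diff}
\begin{split}
(\bar\ell_1-\bar\ell_2)(y)&+\int c(u)K(|y-u|)\Theta(y-u)\,\delta(\d u)\\
&=\int b(u)\Theta(y-u)\,\delta(\d u)+\lambda\int_0^yD(u)\,\d u.
\end{split}
\end{equation}
We integrate \eqref{diff} against $\delta(\d y)$. All the integrals converge absolutely.

The first term gives a nonnegative contribution. On $\{a>0\}$ it contributes $\int(\ell_1-\ell_2)^2/a\,\d y$. At $0$ it contributes $\frac12b(0)\delta(\{0\})^2$. For the zeros of $a$ in $(0,\infty)$ we distinguish the two cases.
\begin{itemize}
\item In case (2), the measures $\mu_i$ have no atoms there, and $c>0$ there. By Lemma \ref{L:Q}(2) with $\sigma=c(\mu_1+\mu_2)$, the contribution is zero.
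\item In case (3), $\ell_i$ is nonnegative, left-continuous and has right limits. Its jump at $y$ is $(b-K(0)c)(y)\,\mu_i(\{y\})$. At a zero $y$ of $a$, one of $\ell_i(y)$ and $\ell_i(y+)$ vanishes, since otherwise $1/a$ would be integrable near $y$. Hence $\bar\ell_i(y)=\frac12|b-K(0)c|(y)\,\mu_i(\{y\})$, and the contribution is $\frac12\sum_y|b-K(0)c|(y)\,\delta(\{y\})^2\ge0$.
\end{itemize}

In the second term, write $c=\int_0^\infty\I_{\{c>s\}}\,\d s$. Each set $\{c>s\}$ is a half-line or is empty. So this term gives $\frac12\int_0^\infty\En(\delta|_{\{c>s\}})\,\d s$, which is nonnegative by \eqref{pd}.

On the right side of \eqref{diff}, Fubini's theorem and integration by parts show that the first term gives
$$-\frac12\int b\,\d(D^2)=\frac12\int D^2\,\d b\le\frac M2\int D^2\,\d y.$$
The second term gives $-\lambda\int D^2\,\d y$. Altogether,
$$0\le(M/2-\lambda)\int D^2\,\d y,$$
so $\mu_1=\mu_2$. This holds for all $\lambda>M/2$, and uniqueness follows from (S3).

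\emph{Necessity in case $(2)$.} This follows from part (1), because solutions on $(0,\infty)$ can be continued to solutions on $\R_+$.

\emph{Necessity in case $(3)$.} Suppose that $1/\gamma_1$ is integrable near $w\in Z$. Define $a_k^\pm$ by \eqref{apm} with a small $h$. Take solutions on $\R_+$ started from $w$ with these diffusion rates, and let $\mu_k^\pm$ and $\ell_k^\pm$ be as in Lemma \ref{L:occ}(2) with $\lambda=1$. If uniqueness held, then by (S2) both sequences $\mu_k^\pm$ would converge weakly to the measure $\mu$ of the unique solution.

The functions $\ell_k^+$ are uniformly bounded near $w$. So $\mu\le C\,\d y/a$ there, and therefore $\mu=(\ell/a)\,\d y$ near $w$. On the other hand, $\ell_k^-$ is left-continuous and vanishes a.e.\ near $w$, so $\ell_k^-(w)=0$. Since $\mu(\{w\})=0$ and $K$ is bounded and continuous, $\ell_k^-(w)\to\ell(w)$. Thus $\ell(w)=0$.

Now write
$$\ell(y)=-(y-w)^++\int_{u<y}(b-K(0)c)\,\d\mu+\Lambda(y),$$
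where
$$\Lambda(y)=\int_{u<y}\big[c(u)(K(0)-K(y-u))+y-u\big]\,\mu(\d u)$$
is non-decreasing. For $y<w$ close to $w$, this gives $\ell(y)\le C\int_y^w\ell/a$. By Gronwall's lemma, $\mu$ vanishes on a left neighbourhood of $w$. As there are no negative jumps, $\mu([0,w))=0$. For $y>w$ close to $w$, we then have
$$0\le\ell(y)\le-(y-w)+C\int_w^y\ell/a.$$
Gronwall's lemma gives $\ell=0$ there, and then $0\le-(y-w)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Th:E}$]
Let $V(x)=1+x$. Since $LV=\gamma_0\le C-k_0V$ for some $k_0>0$, every solution started from $x$ satisfies
\begin{equation}\label{lyap}
\Ee V(X_t)\le e^{-k_0t}V(x)+C/k_0.
\end{equation}

\emph{Step 1: every solution on $\R_+$ hits every $y>0$ with positive probability.} This step does not use (C). Suppose that the essential supremum $y_0$ of $\sup_tX_t$ is finite. It is positive because $\gamma_0(0)>0$. For every $\e>0$, the process spends positive time in $(y_0-\e,y_0]$ with positive probability.

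If $c(y_0)>0$, the expected number of jumps landing above $y_0$ is then positive, which is impossible. If $c(y_0)=0$, then $a(y_0)>0$. Take a convex $f\in C^2$ of linear growth that equals $((u-y_0+\e)^+)^3$ on $[0,y_0+1]$. For small $\e$ we have $Lf\ge f$ on $[0,y_0]$. So $\Ee f(X_t)$ grows exponentially, although it is bounded. This is again impossible.

Hence $X$ exceeds $y+1$ with positive probability. Condition at the first time it does so. By Lemma \ref{L:mass}(3), it then hits $y$ with positive probability. In particular, every stationary distribution charges every open interval of $(0,\infty)$.

\emph{Step 2: proof of $(1)$.} Take a thin point $w$, and $h,\kappa,x,l,J,a_k^\pm$ as in Lemma \ref{L:two}. Let $L_k^\pm$ be the generator with diffusion rate $a_k^\pm$. By \eqref{lyap}, time averages of the laws of a solution yield probability measures $\pi_k^\pm$ with uniformly bounded means, such that $\int L_k^\pm f\,\d\pi_k^\pm=0$ for all $f\in C_c^2(\R_+)$. Along a subsequence they converge weakly to measures $\pi^\pm$ with $\int Lf\,\d\pi^\pm=0$. By Echeverr\'\i a's theorem \cite[Theorem 4.9.17]{EK}, $\pi^+$ and $\pi^-$ are stationary distributions of \eqref{sde}.

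Let $\pi$ be any of the measures $\pi_k^\pm$, $\pi^\pm$. By Lemma \ref{L:occ}(3), its restriction to $J$ satisfies \eqref{TH} with $\lambda=0$ and
$$H(y)=H_\pi(y)=\int_{[0,l]}\big[b(u)-c(u)K(y-u)\big]\,\pi(\d u).$$
This function is non-decreasing and concave, and $H_\pi(l+)=\ell(l)\ge0$. The measures $\pi^\pm$ have no atoms in $(0,\infty)$. So we may pass to the limit in Lemma \ref{L:two}, which gives
$$(c\pi^+)(J)\le\frac{\kappa}{24}H_{\pi^+}(x),\qquad(c\pi^-)(J)\ge\frac{\kappa}{12}H_{\pi^-}(x).$$
If $H_{\pi^-}(x)=0$, the first assertion of Lemma \ref{L:two} would give $\pi^-(J)=0$, contrary to Step 1. Hence $\pi^+\ne\pi^-$. All convex combinations of these two measures are stationary.

\emph{Step 3: a local coupling.} Now assume (C) and $\gamma_1\not\equiv0$. By Theorem \ref{Th:U}(2), (S2) and (S3), the solution is strong Markov, and $P_t$ preserves $C_b(\R_+)$. Fix $x_0$ with $a(x_0)>0$. Choose constants with $a\ge a_0>0$ and $|b|\vee c\le C_0$ near $x_0$. Define $f$ on $\R_+$ by
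$$f(0)=0,\qquad f'(s)=1-\frac{C_0+1}{a_0}\int_0^{s\wedge2\e}(1+K(u))\,\d u.$$
Here $\e$ is so small that $f'\ge1/2$ and the bounds on $a,b,c$ hold on $I(x_0,\e)$.

Let $X$ and $Y$ be independent solutions started from $x,y\in I(x_0,\e/2)$. Let $\tau^*$ be their meeting time, and let $S$ be the first time one of them leaves $I(x_0,\e)$. The function $s\mapsto f(|s|)-2s^-$ is concave on $\R$. So, before $\tau^*\wedge S$, the jumps contribute at most $2C_0K(s)$ to the drift of $f(|X-Y|)$, where $s=|X-Y|$. The total drift is therefore at most
$$-2(C_0+1)(1+K(s))+2C_0+2C_0K(s)\le-1.$$
Stop when $|X-Y|\le1/n$, let $n\to\infty$, and use quasi-left-continuity. This gives $\Ee[\tau^*\wedge S]\le|x-y|$.

Dynkin's formula also gives $\Pp(S\le t)\le Ct$. Hence $\Pp(\tau^*>t)\le Ct+|x-y|/t$. Choosing first $t\le1$ and then $\e'$ small, we obtain an interval $A=I(x_0,\e')$ with
\begin{equation}\label{small}
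\|P_1(x,\cdot)-P_1(y,\cdot)\|_{\rm Var}\le1,\qquad x,y\in A.
\end{equation}
Here the norm is normalised so that its maximal value is $2$.

\emph{Step 4: proof of $(2)$.} Let $g(u)=\big((\e'^2-(u-x_0)^2)^+\big)^3$. We claim that $Lg\ge-C'g$ for some $C'$. Outside $A$ we have $Lg\ge0$. Consider a point of $A$ at a small distance $s$ from its boundary. There $ag''$ is positive and of order $s$. The small jumps contribute a nonnegative amount, by local convexity, and the remaining terms are at least $-Cs^2$. So $Lg\ge0$ there as well. On the rest of $A$, $g$ is bounded below. This proves the claim.

It follows that $P_tg\ge e^{-C't}g$, so $P_t(y,A)>0$ for all $y\in A$ and $t\ge0$. By Step 1, for each $x$ we have $P_t(x,A)>0$ for all large $t$. The map $x\mapsto P_t(x,A)$ is lower semicontinuous. By compactness, for each $R$ there is a $t$ with $\inf_{x\le R}P_t(x,A)>0$. Together with \eqref{small}, this gives
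$$\sup_{x,y\le R}\|P_{t+1}(x,\cdot)-P_{t+1}(y,\cdot)\|_{\rm Var}<2.$$
Harris' theorem, in the form \cite[Theorem 1.5]{HMS}, states that this property of the level sets of $V$, together with \eqref{lyap}, yields a unique invariant probability measure $\pi$ with
$$\|P_t(x,\cdot)-\pi\|_{\rm Var}\le CV(x)e^{-\lambda t}.$$

For a signed measure $m$, put $\|m\|_V=\int V\,\d|m|$. By \eqref{lyap}, we have $\pi(V)<\infty$ and
$$\|mP_t\|_V\le e^{-k_0t}\|m\|_V+C\|m\|_{\rm Var}.$$
Taking $m=P_t(x,\cdot)-\pi$ gives exponential convergence in $\|\cdot\|_V$. This norm dominates $W_1$.

Finally, suppose that $\gamma_0(x)\le C-kx^\delta$. By Jensen's inequality,
$$\Ee X_t-\Ee X_s\le\int_s^t\big(C-k(\Ee X_u)^\delta\big)\,\d u,\qquad s<t.$$
Hence $\sup_xP_1V(x)<\infty$. The Markov property at time $1$ then removes the factor $V(x)$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t1}$]
Part (1) is Theorem \ref{Th:U}(1), together with the existence statement of Section \ref{s2}. In part (2), the equivalence of (a) and (b) is Theorem \ref{Th:U}(2). By Theorem \ref{Th:E}, (a) implies (c) and (d), and (c) implies (a). Lastly, (d) implies that every stationary distribution equals $\pi$, by conditioning a stationary solution on its initial value. Theorem \ref{Th:E}(1) then gives (a).
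\end{proof}

\begin{proof}[Proof of Proposition $\ref{P:test}$]
The potential of Lebesgue measure on $I(w,r)$ is at least $K_1(r)$ on that interval. So Lemma \ref{L:pot}(3) gives
\begin{equation}\label{capI}
\Cp(I(w,r))\le8r/K_1(r).
\end{equation}
On a set of Lebesgue measure $r$, the potential of Lebesgue measure is at most $2K_1(r)$. Such a set therefore has capacity at least $r/(2K_1(r))$.

Suppose that (C) fails. By Lemma \ref{L:Q}(1), there is a thin point $w$ at which the bound on $\gamma_1$ holds. By \eqref{thin} and the two capacity estimates, $O_n$ has Lebesgue measure less than $r_n$ for large $n$. But then
$$\int_{I(w,r_n)\setminus O_n}\frac{\d x}{\gamma_1(x)}\ge\frac{r_n}{CK_1(r_n)},$$
which contradicts \eqref{thin} and \eqref{capI}. For the last assertion, note that countable sets have zero capacity and that $K_1(r)/r\to\infty$ as $r\to0$.
\end{proof}

\begin{proof}[Proof of Example $\ref{ex}$]
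Let $Z_t$ be the $t$-neighbourhood of $Z$. By $d$-regularity, the Lebesgue measure of $Z_t\cap I(w,s)$ is comparable to $t^{1-d}s^d$, for $w\in Z$ and $0<t\le s\le\operatorname{diam}Z$. So $1/\gamma_1$ is integrable near $Z$ if and only if $\theta<1-d$. Also, $\Cp(Z)>0$ if and only if $d>\alpha-1$ \cite[Chapter 8]{Ma}. Thus (C) holds if $d\le\alpha-1$. It fails, with $O=\emptyset$, if $d>\alpha-1$ and $\theta<1-d$.

It remains to treat $d>\alpha-1$ and $\theta\ge1-d$. Fix $w\in Z$ and a small $r$, and write $I=I(w,r)$. For $t<r$, let $\sigma_t$ be normalised Lebesgue measure on $Z_t\cap I$. Then $\sigma_t(I(y,s))\le C(s/r)^d$ for all $y$ and $s$. Since $d>\alpha-1$, this gives $\En(\sigma_t)\le Cr^{1-\alpha}$. If $O$ is open and $\int_{I\setminus O}\d x/\gamma_1<\infty$, then
$$\sigma_t(I\setminus O)\le\frac{Ct^\theta}{t^{1-d}r^d}\int_{(Z_t\cap I)\setminus O}\frac{\d x}{\gamma_1(x)}\longrightarrow0\qquad\text{as }t\to0,$$
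because $Z$ is Lebesgue null. Hence $\Cp(O)\ge r^{\alpha-1}/C$. By \eqref{capI}, $w$ is not thin. So (C) holds, by Lemma \ref{L:Q}(1).

For the last assertion, apply Lemma \ref{L:loc} with $g=1$ and $\eta=0$. Its proof gives a thin point with $O_n=\emptyset$. Consider the solution $X^-$ built from this point in the proof of Theorem \ref{Th:U}(1). By the first assertion of Lemma \ref{L:two},
$$(c\mu^-)(J\setminus Z)\le\tfrac73\,p^-(x-l)\sup_Jc\int_J\frac{\d y}{\gamma_1(y)}.$$
For large $n$, \eqref{thin} shows that this is smaller than the lower bound in \eqref{sep}. Hence $\mu^-(Z)>0$.
\end{proof}

\end{document}
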